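\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Matrices dropping rank on a hypersurface]{Matrices of any size dropping rank on a hypersurface, and critical loci for many views}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

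\begin{abstract}
Bertolini, Besana, Notari and Turrini classified the $(n+1)\times n$ matrices of linear forms that drop rank in codimension one for $n\le3$, together with the corresponding critical loci for three views. We give the classification for $n=4$, in any number of variables. For every $n$ we determine all possible degrees of the hypersurface and of the residual scheme, and in three variables we find all irreducible families of such matrices. In four or more variables we show that, for large $n$, no finite list of canonical forms with free parameters exists. Finally, for every $n\ge5$ we classify the critical loci containing a hypersurface for $n$ views of $\PP^{2n-2}$ with centers in linear general position.
\end{abstract}
\maketitle

\section{Introduction}

In multiview geometry a camera is a linear projection onto a plane, and $n$ cameras are the fewest that allow one to reconstruct a scene in $\PP^{2n-2}$. The scene points at which two systems of $n$ cameras cannot be told apart form their \emph{critical locus}. It is cut out by the maximal minors of an $(n+1)\times n$ matrix of linear forms, see \cite{BNT}. If these minors are coprime, the Hilbert--Burch Theorem describes the locus. Bertolini, Besana, Notari and Turrini \cite{BBNT} studied the opposite case. They gave canonical forms for $n\le3$ \cite[Theorems 2.1, 2.2]{BBNT} and deduced a list of degenerate critical loci for three views \cite[Theorem 5.1]{BBNT}; see also the survey \cite{BT}.

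The closest work on larger matrices concerns spaces of matrices of bounded rank. Rank three is due to Atkinson \cite{At} and to Eisenbud and Harris \cite{EH}, and the basic spaces of rank four were found by Huang and Landsberg \cite{HL}. These results govern common \emph{linear} factors of the minors. For nonlinear factors, Geng \cite{Ge} classified the matrices whose $3\times3$ minors share a quadric, and the tensors of geometric rank three. For geometric rank four, where our $5\times4$ matrices lie, he obtained bounds on multilinear ranks. Further examples are in \cite{DPW}, and the $3\times2$ case in three variables appears in the study of plane sheaves \cite{Ie}.

Let $\Delta_{n,r}$ be the variety of $(n+1)\times n$ matrices of linear forms on $\PP^r$ that drop rank on a hypersurface. We work over $\CC$ and prove the following.
\begin{itemize}
\item Theorem \ref{five} gives canonical forms for $\Delta_{4,r}$, for all $r$. The new case is that of an irreducible quadratic factor.
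\item Theorem \ref{degrees} holds for all $n$ and all $r\ge2$. A greatest common divisor of degree $d$ and a residual cycle of codimension two and degree $z$ occur together exactly when $\binom{n-2d+1}{2}\le z\le\binom{n-d+1}{2}$.
\item Theorem \ref{plane} shows that $\Delta_{n,2}$ has exactly one irreducible component for each such pair $(d,z)$. These components are unirational, and we compute their dimensions.
\item One would like canonical forms for all $n$ and $r$. They do not exist: by Theorem \ref{hilb} and Corollary \ref{nolist}, $\Delta_{n,r}$ has components that are not unirational whenever $r\ge3$ and $n$ is large.
\item Critical loci are much more rigid. By Theorem \ref{critical}, for $n\ge5$ views with centers in linear general position, a critical hypersurface is a hyperplane, with one exception: the determinantal cubic in $\PP^8$ for five views.
\end{itemize}

Section \ref{sec:five} treats $5\times4$ matrices, Section \ref{sec:geom} treats matrices of any size, and Section \ref{sec:crit} is devoted to critical loci.

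\section{Canonical forms of $5\times4$ matrices that drop rank in codimension $1$}\label{sec:five}

Let $R=\CC[x_0,\dots,x_r]$. A matrix is \emph{linear} if its entries are linear forms. Two matrices are \emph{equivalent} if they differ by invertible constant row and column operations. A vector of forms is \emph{primitive} if its entries are coprime.

For each $e$, the linear $(n+1)\times n$ matrices whose maximal minors are all divisible by some form of degree $e$ form a closed set. The variety $\Delta_{n,r}$ is the union of these sets for $1\le e\le n$, with its reduced structure.

If $N$ has generic rank $n$, we write its row of signed maximal minors as $fp$, with $f$ a form and $p$ primitive. Then $p$ generates the left kernel of $N$. We put
\[
d=\deg f,\qquad k=\deg p=n-d,\qquad Z=V(p),
\]
and let $z\ge0$ be the degree of the codimension two cycle of the scheme $Z$. Restriction to a general plane preserves $d$ and $z$.

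\begin{lemma}\label{torsion}
Let $r=2$, let $N$ have generic rank $n$, and let $\FF$ be the cokernel of $N\colon\OO(-1)^n\to\OO^{n+1}$. There is an exact sequence
\begin{equation}\label{ext}
0\to T\to\FF\xrightarrow{\,p\,}\II_Z(k)\to0,
\end{equation}
where $T$ is pure of dimension one, $fT=0$, $c_1(T)=d$, and
\begin{equation}\label{chi}
\chi(T(-1))=-s,\qquad s:=\binom{k+1}2-z.
\end{equation}
\end{lemma}

\begin{proof}
As $\FF$ has rank one, the kernel $T$ of $p$ is its torsion subsheaf. It is pure because $\FF$ has a locally free resolution of length one. By the Smith normal form, the length of $T$ at the generic point of a curve is the order of $f$ along that curve. So $c_1(T)=d$, and $fT=0$ by purity. Finally, $\FF(-1)$ has no cohomology, which gives \eqref{chi}.
\end{proof}

We call a linear matrix with $j$ columns \emph{Koszul} if its rows are $v^T\Omega_1,v^T\Omega_2,\dots$, where $v$ is a column of $j$ linear forms and the $\Omega_i$ are constant skew-symmetric matrices. For $j=1$ this means a zero column. The syzygies of independent linear forms are the Koszul ones, so we have:
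\begin{itemize}
\item[(K)] If a linear matrix kills a nonzero vector of forms of degree $\le1$ whose entries span a space of dimension $j$, then after column operations its first $j$ columns are Koszul.
\end{itemize}

For a linear $2\times2$ matrix $M$, let $\Syl_a(M)$ be the $2a\times(a+1)$ matrix whose $i$-th pair of rows has $M$ in columns $i,i+1$ and zeros elsewhere. For a column $v$ of length three, let $K(v)$ be the matrix of the cross product with $v$. Put
\[
S_1=\begin{pmatrix}G&0&-\ell_1I_2\\0&G&-\ell_2I_2\\ \ell_2I_2&-\ell_1I_2&0\end{pmatrix},\quad
S_2=\begin{pmatrix}K(u)&0\\0&K(v)\end{pmatrix},\quad
S_3=\begin{pmatrix}K(v)&K(u)\\0&K(v)\end{pmatrix},
\]
\[
\Phi_1=\begin{pmatrix}\ell_1I_2\\ \ell_2I_2\\G\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad
\Phi_3=\begin{pmatrix}v&u\\0&v\end{pmatrix},
\]
where $\ell_1,\ell_2$, the columns $u,v$ and the $2\times2$ matrix $G$ are linear. Then $S_i\Phi_i=0$. The matrices $S_1$ and $S_3$ are the spaces (III) and (IV) of \cite{HL}.

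\begin{theorem}\label{five}
A linear $5\times4$ matrix lies in $\Delta_{4,r}$ if and only if it is equivalent to a matrix $N$ of one of the following forms.
\begin{itemize}
\item[(a)] Modulo a nonzero linear form, the first $j$ columns are Koszul, $1\le j\le4$.
\item[(b)] Modulo a nonzero linear form, the last row is zero and the transpose of the first $j$ rows is Koszul, $j=1,3,4$.
\item[(c)] Modulo a nonzero linear form, a $3\times3$ block is zero.
\item[(d)] The transpose of the first $j$ rows is Koszul, $1\le j\le5$.
\item[(e)] The first $a+1$ columns are $X\Syl_a(M)$, $1\le a\le3$.
\item[(f)] The upper left $4\times j$ block is Koszul, $j=3,4$.
\item[(g)] The first four rows form a skew-symmetric matrix, or the matrix $M\oplus M$.
\item[(h)] $N=XS_iY$, $1\le i\le3$.
\end{itemize}
Here $X,Y$ are arbitrary constant matrices of the appropriate sizes. All linear forms involved, including the unspecified entries of $N$, are arbitrary.
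\end{theorem}

The families overlap, and we do not claim that the list is minimal.

We first check that these matrices drop rank on a hypersurface. This property survives linear substitutions, so we may take the linear forms involved to be independent variables. Cases (a)--(c) are clear. In (d), either the minors vanish or $k\le1$. In (e) and (g) the rank drops where $\det M$, or the Pfaffian, vanishes. In (f) it drops where the last row kills $(v,0)$. In (h) we may assume $\rk Y=4$. The rank then drops where $\im Y$ meets $\im\Phi_i$, and this is the vanishing of one $2\times2$ determinant.

The rest of the section proves that the list is complete.

\subsection{Common factors of degree $1$, $3$ or $4$}
If $d\ge3$, then (K) applied to $N^Tp^T=0$ gives (d).

Suppose that a linear form $\ell$ divides all maximal minors; this includes the case in which they vanish. The result here also follows from \cite{At,EH}, and we use the degree count behind \cite{EH}. Work modulo $\ell$, where $N$ has rank $\rho\le3$; we may assume $\rho\ge1$. Choose $\rho+1$ columns of rank $\rho$. Their matrix of signed $\rho$-minors has rank one, so it is a polynomial multiple of $\pi v^T$. Here $v$ is a primitive kernel vector of these columns and $\pi$ is the primitive Pl\"ucker vector of $\im N$. Thus $\deg v+\deg\pi\le\rho$.

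If $\deg v\le1$, then (K) gives (a). If $\deg\pi=0$, two rows can be made zero, which is (b) with $j=1$. Otherwise $\rho=3$ and $\deg\pi=1$, so the images of $N$ sweep out a linear subspace of a Grassmannian. Hence they lie in a fixed $4$-dimensional space or contain a fixed $2$-dimensional space.

In the first case the last row can be made zero, and the other four rows satisfy a relation with linear coefficients. Then (K) gives (b), or (c) when $j=2$. In the second case, the quotient by the fixed space is a $3\times4$ matrix whose columns are constant multiples of one primitive linear vector. This gives (c).

\subsection{An irreducible common factor of degree $2$}
We need a lemma on pencils. A \emph{linear syzygy} of a matrix $\Phi$ is a row $h$ of linear forms with $h\Phi=0$.

\begin{lemma}\label{pencil}
Let $\Phi$ be a linear $6\times2$ matrix with linearly independent rows. Assume that the entries of $\Phi\theta$ span a space of dimension at least $3$ for every nonzero $\theta\in\CC^2$. If $S$ is a $6\times6$ matrix whose rows are linearly independent linear syzygies of $\Phi$, then $S$ is equivalent to a matrix of the form $S_1$, $S_2$ or $S_3$.
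\end{lemma}

\begin{proof}
Let $B=\CC^6$, and view $\Phi$ as a complex $\mathcal C=[B\otimes\OO(-1)\to R_1\otimes\OO]$ on $\PP^1$, in degrees $-1,0$. Its kernel is $\mathcal K=\bigoplus_{i=1}^\kappa\OO(-e_i-1)$, with $e_i\ge1$ because the rows are independent. Its cokernel is the sum of $\mathcal V=\bigoplus\OO(f_j)$, $f_j\ge0$, and of a torsion sheaf $\mathcal T$ of length $t$, with cyclic summands $\mathcal T_i$ each supported at one point. These summands are the blocks of the Kronecker normal form of $\Phi$. Taking degrees,
\[
6=\sum(e_i+1)+\varepsilon,\qquad \varepsilon:=t+\sum f_j .
\]
The hypothesis on $\Phi\theta$ says that at most $3-\kappa$ of the $\mathcal T_i$ are supported at any one point.

We have $S^2\mathcal C\otimes\OO(1)=[\Lambda^2B\otimes\OO(-1)\to B\otimes R_1\otimes\OO\to R_2\otimes\OO(1)]$. Its hypercohomology $\mathbb H^{-1}$ is the kernel of $B\otimes R_1\to R_2\otimes\CC^2$, that is, the space of linear syzygies. On the other hand, $\mathcal C$ is quasi-isomorphic to $\mathcal K[1]\oplus\mathcal V\oplus\mathcal T$. Expanding the derived symmetric square identifies $\mathbb H^{-1}$ with
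\[
H^1\bigl((\Lambda^2\mathcal K)(1)\bigr)\oplus H^0\bigl(\mathcal K\otimes(\mathcal V\oplus\mathcal T)(1)\bigr)\oplus\bigoplus_{i<j}\Tor_1(\mathcal T_i,\mathcal T_j).
\]
Let $\mu$ be the dimension of the last sum. Two summands supported at the same point contribute the smaller of their lengths to $\mu$. The number of independent linear syzygies is therefore at most
\[
\nu=\sum_{i<j}(e_i+e_j)+\kappa\varepsilon+\mu .
\]

A block with $e_i=1$ is $\ell I_2$. Torsion blocks of length one at two distinct points are, in suitable coordinates, rows $(u_i,0)$ and $(0,v_i)$. A torsion block of length two consists of the rows $(v_i,u_i)$ and $(0,v_i)$. We now impose $\nu\ge6$.
\begin{itemize}
\item If $\kappa=3$, then all $e_i=1$ and $\nu=6$. We get $\Phi_2$ with $u=v$.
\item If $\kappa=2$, then $\mu=0$ and $\nu=8-e_1-e_2$. So $e_1=e_2=1$, and we get $\Phi_1$ with $\ell_1,\ell_2$ independent.
\item If $\kappa=1$, then $\mu\le t/2$ and $\nu\le\frac32(5-e_1)\le6$. Equality forces $e_1=1$, and $\mathcal T$ has lengths $(1,1)$ at each of two points or $(2,2)$ at one point. We get $\Phi_2$ or $\Phi_3$.
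\item If $\kappa=0$, then $\nu=\mu\le t\le6$. Equality forces lengths $(1,1,1)$ at each of two points or $(2,2,2)$ at one point. We again get $\Phi_2$ or $\Phi_3$.
\end{itemize}
In each case $\nu=6$ and the rows of the corresponding $S_i$ are independent. So, once $\Phi$ is brought to the form $\Phi_i$, the rows of $S$ and those of $S_i$ are bases of the same space.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{five}]
It remains to treat the case in which $f=q$ is an irreducible quadric. On $Q=V(q)$ the generic rank of $N$ is $3$, since otherwise $q^2$ would divide the minors. The kernel is spanned by a vector $v$ of sections, with no common divisor, of a class $L\in\operatorname{Cl}(Q)$. Let $\delta$ be the degree of $L$ on a general plane section $C\cong\PP^1$ of $Q$. We have $\delta\ge1$, as a constant $v$ would give $Nv=0$ in $R$.

Apply Lemma \ref{torsion} on the plane of $C$. The kernel of $N|_C$ is $\Tor_1(\FF,\OO_C)=T(-2)$, and it has degree $-2-\delta$. So $T(-1)$ has degree $-\delta$, and \eqref{chi} gives
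\begin{equation}\label{delta}
z=4-\delta,\qquad\text{hence}\qquad1\le\delta\le4 .
\end{equation}

Let $H$ be the hyperplane class. If $\rk q\ge5$, then $\operatorname{Cl}(Q)=\mathbb ZH$. If $\rk q=4$, then $\operatorname{Cl}(Q)$ is free on the rulings $F_1,F_2$, with $H=F_1+F_2$. The sections of all classes then form a polynomial ring $\CC[\sigma_1,\sigma_2,\tau_1,\tau_2,t_1,t_2,\dots]$, where $\sigma_i,\tau_i,t_i$ have classes $F_1,F_2,H$. Here $q=\det M$, with
\[
M|_Q=\begin{pmatrix}\tau_1\\ \tau_2\end{pmatrix}\begin{pmatrix}\sigma_2&-\sigma_1\end{pmatrix}.
\]
If $\rk q=3$, the same holds with $\tau=\sigma$ and $F_2=F_1$. In both cases, a row of two forms that kills $\sigma$ on $Q$ is an $R$-linear combination of the rows of $M$. Indeed this is clear modulo $q$, and $qI_2=\operatorname{adj}(M)M$.

Up to exchanging the rulings, \eqref{delta} leaves five cases.

\smallskip\noindent\emph{Case 1: $L=H$.}
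Lift $v$ to linear forms. Then $Nv=qw$ with $w$ constant, so after row operations the first four rows kill $v$. By (K) we get (f), or (e) with $a=1$ when $j=2$.

\smallskip\noindent\emph{Case 2: $L=2H$.}
Lift $v$ to quadrics, so that $Nv=qw$ with $w$ linear. The $5\times5$ matrix $\tilde N=(N\,|\,w)$ has rank $4$. Its kernels are generated by the primitive quadratic vectors $\tilde v=(v,-q)$ and $p$, so its adjugate is a nonzero constant times $\tilde vp$. The ideal of its $4$-minors thus has height at least $2$, and $(p)$ has height at least $3$ by \eqref{delta}. By the acyclicity criterion \cite{BE1}, the complex
\[
0\to R(-5)\xrightarrow{p^T}R(-3)^5\xrightarrow{\tilde N^T}R(-2)^5\xrightarrow{\tilde v^T}R
\]
is exact. Since $1-5t^2+5t^3-t^5=(1-t)^3(1+3t+t^2)$, the ideal $(\tilde v)$ has height $3$, and so it is Gorenstein. The middle map in the minimal resolution of such an ideal can be taken skew-symmetric \cite{BE2}. Hence $N$ is equivalent to $\Sigma Y$, with $\Sigma$ skew-symmetric and $Y$ constant of rank $4$. Complete $Y$ to an invertible matrix $\tilde Y$. Then $\tilde Y^T\Sigma Y$ is as in (g).

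\smallskip\noindent\emph{Case 3: $L=aF_1$, with $a=1$ or $\rk q=4$.}
After column operations, $v=(v_1,\dots,v_j,0,\dots,0)$, where the $v_i$ are independent coprime forms of degree $a$ in $\sigma$. If $a=1$, the rows of the first two columns kill $\sigma$, and we get (e).

Let $\rk q=4$. A row of the first $j$ columns is $\tau_1h_1+\tau_2h_2+\sum t_ic_i$, with $h_1,h_2$ linear in $\sigma$ and $c_i$ constant. Each coefficient kills $v$, so $c_i=0$. These rows have generic rank $j-1$. Hence the kernel of $v\colon\OO_{\PP^1}^j\to\OO_{\PP^1}(a)$ is generically spanned by linear syzygies. It has no constant section, so it is $\OO(-1)^{j-1}$. Thus $a=j-1$, and we may take $v_i=\sigma_1^{j-i}\sigma_2^{i-1}$. The rows are then combinations of those of $\Syl_a(M)$, which is (e).

\smallskip\noindent\emph{Case 4: $\rk q=4$ and $L=3F_1+F_2$.}
On $Q$ the matrix of signed $3$-minors of $N$ is $\pi v^T$, where the entries of $\pi$ have class $3H-L=2F_2$. So $\im N$ is generically the fiber at $\tau$ of a subbundle $\mathcal G=\bigoplus_{i=1}^3\OO(-g_i)\subset\OO_{\PP^1}^5$, with $g_i\ge0$ and $\sum g_i\le2$. The columns of $N$ have degree at most one in $\tau$ and span $\mathcal G$ generically, so $g_i\le1$. The fibers of $\mathcal G$ span $\CC^5$, since otherwise $p$ would be constant.

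Therefore $(g_i)=(1,1,0)$, and in a suitable basis $\mathcal G$ is spanned by $(\tau,0,0)$, $(0,\tau,0)$ and $(0,0,1)$. The first four rows of $N$ are then $(M\oplus M)Y$ with $Y$ constant. If $Y$ were singular, $N$ would be equivalent to a matrix with a column $(0,0,0,0,\ell)^T$, and $\ell$ would divide $q$. So we get (g).

\smallskip\noindent\emph{Case 5: $L=H+F_1$.}
Write $v=V\sigma$, with $V$ linear of size $4\times2$. Then $NV=WM$ for a linear $5\times2$ matrix $W$. Put
\[
\tilde N=(N\,|\,W),\qquad\Phi=\begin{pmatrix}V\\-M\end{pmatrix},\qquad\text{so that}\quad\tilde N\Phi=0,\quad p\tilde N=0 .
\]
By \eqref{delta}, $Z$ contains a linear space $\ell_1=\ell_2=0$ of codimension two. So $p=\ell_1\alpha+\ell_2\beta$ for linear rows $\alpha,\beta$. It follows that $\alpha\tilde N=\ell_2c$ and $\beta\tilde N=-\ell_1c$ for a linear row $c$, and that $c\Phi=0$.

Let $S$ be $\tilde N$ with the row $c$ appended. Its first five rows are independent, as those of $N$ are. If $c=\gamma\tilde N$ with $\gamma$ constant, then the linear rows $\alpha-\ell_2\gamma$ and $\beta+\ell_1\gamma$ kill $N$. They vanish because $k=2$, and this gives $p=0$, which is absurd. So the rows of $S$ are six independent linear syzygies of $\Phi$. We check the two remaining hypotheses of Lemma \ref{pencil}.

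Suppose that the entries of $\Phi\theta$ span a space of dimension at most $2$, with $\theta\ne0$. The two entries of $M\theta$ are independent, so $(V-EM)\theta=0$ for a constant matrix $E$. Then $v=(V-EM)\sigma$ is divisible by $\theta_2\sigma_1-\theta_1\sigma_2$, a contradiction.

Suppose that the rows of $\Phi$ are dependent. Then so are the entries of $v$, and after column operations three columns of $N$ have rank $2$ on $Q$, with kernel $v$. The Pl\"ucker vector of their image has entries of class $2H-L=F_2$, so it is linear in $\tau$. These images therefore lie in a fixed $3$-dimensional space. After row operations the three columns consist of a $3\times3$ block and two zero rows. The determinant of the block divides all maximal minors of $N$, contradicting $d=2$.

Lemma \ref{pencil} now applies. As $N$ is a submatrix of $S$, we get (h).
\end{proof}

\section{Geometry of the degeneration loci for matrices of any size}\label{sec:geom}

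\subsection{The degree of the residual scheme}
We set $\binom m2=0$ for $m<2$, and begin with a converse to Lemma \ref{torsion}.

\begin{lemma}\label{converse}
On $\PP^2$, let $\FF$ be an extension \eqref{ext}, where $k\ge0$, $Z$ has length $z$, and $T$ is pure of dimension one with $c_1(T)=d$ and satisfies \eqref{chi}. If $H^0(\FF(-1))=0$, then $\FF$ is the cokernel of a linear $(n+1)\times n$ matrix, $n=d+k$, unique up to equivalence. A flat family of such sheaves comes, locally on the base, from a family of matrices.
\end{lemma}

\begin{proof}
We have $H^2(\FF(-2))=H^2(\FF(-1))=0$ and $\chi(\FF(-1))=0$, so $\FF$ is $0$-regular. Its Hilbert polynomial is determined by its rank, by $c_1=n$ and by $\chi(\FF(-1))$. Hence $\FF$ is globally generated and $h^0(\FF)=n+1$. The kernel $\mathcal G$ of $\OO^{n+1}\to\FF$ is $1$-regular of rank $n$, with $h^0(\mathcal G(1))=n$. So $\mathcal G\cong\OO(-1)^n$. The construction is canonical and, by regularity, commutes with base change.
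\end{proof}

\begin{theorem}\label{degrees}
Let $r\ge2$ and $1\le d\le n$. There is a linear $(n+1)\times n$ matrix on $\PP^r$ of generic rank $n$ with invariants $(d,z)$ if and only if
\begin{equation}\label{range}
\binom{n-2d+1}2\le z\le\binom{n-d+1}2 .
\end{equation}
\end{theorem}

\begin{proof}
By taking plane sections and cones, we may assume $r=2$. As $\FF(-1)$ has no cohomology, \eqref{ext} shows that $H^1(\II_Z(k-1))=0$ and that
\[
\partial\colon H^0(\II_Z(k-1))\to H^1(T(-1))
\]
is bijective. The vanishing gives $s\ge0$, which is the upper bound. If $g\in H^0(\II_Z(k-1-d))$, then $\partial(fg)=f\partial(g)=0$, because $fT=0$. So $g=0$, and this gives the lower bound.

Conversely, assume \eqref{range}. Take a smooth curve $C$ of degree $d$, a general line bundle $T$ on $C$ satisfying \eqref{chi}, and a set $Z$ of $z$ general points. Then $H^0(T(-1))=0$. The space $E=H^0(\II_Z(k-1))$ has dimension $s$, and it restricts injectively to $C$ because $H^0(\II_Z(k-1-d))=0$. The space $E'=H^0(T^{-1}\otimes\omega_C(1))$, dual to $H^1(T(-1))$, also has dimension $s$.

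An extension \eqref{ext} is a class $\xi\in H^1(T(-k))=H^0(T^{-1}\otimes\omega_C(k))^*$, and $\partial$ is the bilinear form $(g,g')\mapsto\xi(gg')$ on $E\times E'$. Let $\xi$ be a sum of evaluations at $s$ general points of $C$. Evaluation at these points is bijective on both $E$ and $E'$, so the form is nondegenerate. Thus $H^0(\FF(-1))=0$, and Lemma \ref{converse} provides the matrix.
\end{proof}

For $n=3$ and $d=1$ this gives $1\le z\le3$, the degrees found in \cite[Section 3]{BBNT}.

\subsection{Matrices in three variables}
Let $\Sigma_{d,z}\subset\Delta_{n,2}$ be the set of matrices for which $V(f)$ is a smooth curve of degree $d$ and $Z$ consists of $z$ distinct points outside it. We have just seen that it is nonempty exactly when \eqref{range} holds.

\begin{lemma}\label{dense}
The union of the sets $\Sigma_{d,z}$ is dense in $\Delta_{n,2}$.
\end{lemma}

\begin{proof}
If all maximal minors of $N$ vanish, perturb the coefficient matrix of $x_2$. The result has generic rank $n$ and drops rank on $x_2=0$. So we may start from a sequence \eqref{ext}.

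By Serre duality, $\Ext^2(\II_Z(k),T)=\Hom(T,\II_Z(k-3))^*=0$. By base change, the extension therefore extends over any flat deformation of $T$ and $Z$. The condition $H^0(\FF(-1))=0$ is open, so Lemma \ref{converse} gives a corresponding deformation of $N$. The scheme $Z$ deforms to general points \cite{Fo}. It remains to deform $T$ to a line bundle on a smooth curve, and we may do so in two steps.

The first step uses the spectral correspondence, as in \cite{BNR}. Assume that $(0:0:1)$ is outside the support of $T$, and let $\varpi$ be the projection from this point. Then $\varpi_*T=\mathcal E=\bigoplus\OO_{\PP^1}(e_i)$ with $e_1\ge\dots\ge e_d$, and $T$ is the cokernel of $x_2-\phi\colon\varpi^*\mathcal E(-1)\to\varpi^*\mathcal E$ for some $\phi\in\Hom(\mathcal E(-1),\mathcal E)$. Varying $\phi$ gives a flat family. For a general upper triangular $\phi$, at most two diagonal entries of $x_2-\phi$ vanish at any point. At the finitely many points where two vanish, the general entries above the diagonal make the corank one. So for general $\phi$ the corank is at most one everywhere, and the cokernel is a line bundle on a plane curve $C$.

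In the second step we smooth $C$ in the plane. The line bundle follows, since $H^2(\OO_C)=0$.
\end{proof}

\begin{theorem}\label{plane}
For every $n$, the irreducible components of $\Delta_{n,2}$ are the closures of the sets $\Sigma_{d,z}$, one for each pair with $1\le d\le n$ satisfying \eqref{range}. Each is unirational, and its codimension in the space of all linear matrices is
\[
d(n-d+2)+\binom{n-d+1}2-z .
\]
In particular, the number of components is $1,3,6,11,18$ for $n=1,\dots,5$, and is asymptotic to $n^3/12$.
\end{theorem}

\begin{proof}
For a matrix in $\Sigma_{d,z}$, the sheaf $T$ is a line bundle of fixed degree on a smooth curve $C$ of genus $g=\binom{d-1}2$. So $T=\OO_C(c_1+\dots+c_e)(m)$, with $m$ and $e$ fixed and $g\le e<g+d$. The tuples $(C,c_1,\dots,c_e)$ form an irreducible variety. As $e\le d(d+3)/2$, it is birational to a projective bundle over $(\PP^2)^e$.

Restrict to the open set where $H^0(T(-1))=0$, on which $h^1(T(-k))$ is constant. We then choose the points of $Z$, a class in $H^1(T(-k))$ with $H^0(\FF(-1))=0$, and bases for the two terms of the resolution of $\FF$. These data form an irreducible rational variety that maps onto $\Sigma_{d,z}$.

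The quotient stack of $\Sigma_{d,z}$ by $GL_{n+1}\times GL_n$ is the stack of the sheaves $\FF$, and $\FF$ determines \eqref{ext}. Counting parameters minus automorphisms, the pair $(C,T)$ contributes $d^2$, the sheaf $\II_Z$ contributes $2z-1$, and the extension contributes $-\chi(T(-k))=s+d(k-1)$. The stack of all linear matrices has dimension $n^2+n-1$. Using $2z=k(k+1)-2s$, the difference is $d(k+2)+s$, as claimed.

By Lemma \ref{dense}, it remains to exclude inclusions. Suppose that a matrix in $\Sigma_{d,z}$ is a limit of matrices $N_t\in\Sigma_{d',z'}$. The limit of $[f_t]$ divides the irreducible form $f$, so $d'=d$ and $[p_t]$ tends to $[p]$. Then $p$ vanishes on the flat limit of $Z_t$, so $z'\le z$. If $z'<z$, then $\dim\Sigma_{d,z'}<\dim\Sigma_{d,z}$. So $\Sigma_{d,z}$ is not contained in the closure of any other of these sets.
\end{proof}

\subsection{Matrices in four or more variables}
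Eisenbud and Harris \cite{EH} used resolutions of curves to produce spaces of bounded rank with moduli. A related construction shows that $\Delta_{n,r}$ locally reproduces Hilbert schemes.

\begin{theorem}\label{hilb}
Let $r\ge3$, and let $Z\subset\PP^r$ be a nonempty subscheme all of whose associated points have codimension two. For every sufficiently large $n$ there is an open subset of $\Delta_{n,r}$ isomorphic to an open subset of $\Hilb(\PP^r)_{\rm red}\times\mathbb A^m$, for some $m$, that contains a point over $[Z]$.
\end{theorem}

\begin{proof}
Fix $k$ such that $\II_Z$ is $k$-regular, and let $n>\max\{k,h^0(\II_Z(k))\}$. Let $p$ be a row of $n+1$ forms spanning $H^0(\II_Z(k))$. The kernel $\mathcal M$ of $p\colon\OO^{n+1}\to\II_Z(k)$ is $1$-regular and reflexive of rank $n$. So $\mathcal M(1)$ is globally generated, and it is locally free outside a set of codimension at least three.

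Take $n$ general sections of $\mathcal M(1)$ as the columns of $N$. The minors of $N$ are $fp$, with $\deg f=d=n-k>0$, and $V(f)$ is the degeneracy divisor of these sections. It contains no component of $Z$. By Bertini's theorem for degeneracy loci, its singular locus has codimension at least three in $\PP^r$. Hence $f$ is irreducible.

Let $\mathcal H\subset\Hilb(\PP^r)_{\rm red}$ be the open set of schemes $Z'$ with the Hilbert polynomial of $Z$ and with $\II_{Z'}$ $k$-regular. Let $\mathcal B$ parametrize the triples $(Z',[p'],N')$ such that $p'$ spans $H^0(\II_{Z'}(k))$ and $p'N'=0$. By regularity, the space of linear syzygies of $p'$ has constant dimension. So $\mathcal B$ is locally an open subset of $\mathcal H\times\mathbb A^m$. We show that the projection $\mathcal B\to\Delta_{n,r}$ is an isomorphism over a neighborhood $U$ of $N$.

The minors of $N$ have no common factor of positive degree other than $d$. So we may choose $U$ such that the greatest common divisor has degree exactly $d$ throughout $U$. The multiplication map $\PP(R_d)\times\PP(R_k^{n+1})\to\PP(R_n^{n+1})$ is proper. Where $p'$ is primitive it is injective and unramified, because $\dot fp'+f'\dot p=0$ forces $f'$ to divide $\dot f$. Hence $[f']$ and $[p']$ are morphisms on $U$, and we get a family of schemes $V(p')$.

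Pull this family back to a smooth curve through $N$, with local parameter $t$, and let $\mathcal N$ be the $t$-power torsion of its structure sheaf. The quotient by $\mathcal N$ is flat, so $\mathcal N/t\mathcal N$ embeds in $\OO_Z$. Outside $V(f)$ the family is flat along the central fiber, since the Hilbert--Burch complex is exact on that fiber. So $\mathcal N/t\mathcal N$ is supported in $V(f)$, which contains no associated point of $Z$. Therefore $\mathcal N=0$.

Thus the Hilbert polynomial of $V(p')$ is constant near $N$ along every curve. By constructibility it is constant near $N$. As $U$ is reduced, the family is flat after shrinking $U$. Shrinking again, $V(p')\in\mathcal H$ and $p'$ spans the forms of degree $k$ vanishing on it. Then $N'\mapsto(V(p'),[p'],N')$ is the required inverse.
\end{proof}

By a \emph{list of canonical forms} for $\Delta_{n,r}$ we mean finitely many families of matrices in $\Delta_{n,r}$, with coefficients that are rational functions of free parameters, which together meet every equivalence class. Theorem \ref{five} provides such a list for $n=4$.

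\begin{corollary}\label{nolist}
There is $n_0$ such that, for all $n\ge n_0$ and $r\ge3$, the variety $\Delta_{n,r}$ has a component that is not unirational. In particular, it admits no list of canonical forms.
\end{corollary}

\begin{proof}
Every smooth curve of genus $24$ embeds in $\PP^3$ with degree $27$. So some component of the Hilbert scheme of smooth space curves dominates $\mathcal M_{24}$, which is of general type \cite{EH2}. By Theorem \ref{hilb}, a component of $\Delta_{n,3}$ dominates $\mathcal M_{24}$ for all large $n$. The restriction $\Delta_{n,r}\to\Delta_{n,3}$ is surjective, so the same holds for $\Delta_{n,r}$. Such a component is not unirational. A list of canonical forms, moved by $GL_{n+1}\times GL_n$, would make every component unirational.
\end{proof}

\section{Critical loci for five or more views}\label{sec:crit}

\subsection{Set up}
Let $n\ge5$. Let $(P_i)$ and $(Q_i)$ be two systems of $n$ cameras $\PP^{2n-2}\dashrightarrow\PP^2$, given by $3\times(2n-1)$ matrices. They are \emph{equivalent} if $\lambda_iP_i=Q_ig$ for nonzero scalars $\lambda_i$ and an invertible matrix $g$. A system is in \emph{linear general position} if any $s$ of its matrices, stacked, have rank $\min\{3s,2n-1\}$. This says that any set of centers meets in the expected dimension. Until Remark \ref{needed}, both systems are in linear general position and they are not equivalent.

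Let $A=(A_1|\cdots|A_n)$ be an $(n+1)\times3n$ matrix whose kernel is $\{(Q_1y,\dots,Q_ny)\}$. As in \cite[Section 5]{BBNT} and \cite[Section 3]{BNT}, the critical locus $\XX$ is defined by the maximal minors of
\[
N_\XX=(A_1P_1x\,|\cdots|\,A_nP_nx).
\]
Put $L(\lambda)=\sum\lambda_iA_iP_i$, so that $N_\XX(x)\lambda=L(\lambda)x$.

The kernel of the matrix formed by $s$ of the $A_i$ is isomorphic to the common kernel of the other $n-s$ matrices $Q_i$. So this matrix has rank $\min\{3s,n+1\}$. If $\lambda$ has exactly $s$ nonzero coordinates, Sylvester's inequality gives
\begin{equation}\label{sylv}
\rk L(\lambda)\ge\min\{3s,n+1\}+\min\{3s,2n-1\}-3s=\min\{3s,\,n+1,\,3(n-s)\}.
\end{equation}
In particular $\lambda\mapsto L(\lambda)$ is injective. Indeed, $L(\lambda)=0$ with $\lambda\ne0$ would force $s=n$, and the two systems would be equivalent.

\subsection{The degenerate cases}
Let $\epsilon_1,\dots,\epsilon_n$ be the coordinate points of $\PP^{n-1}$. Recall that a tangent vector to the variety of matrices of rank at most $3$, at a matrix $L_0$ of rank $3$, maps $\ker L_0$ into $\im L_0$. Our use of this fact is close to the rank-neutral directions of \cite{Dr,DPW}.

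\begin{lemma}\label{curve}
Let $Y\subset\PP^{n-1}$ be an irreducible closed subvariety of dimension $e\ge1$ on which $\rk L\le e+1$. Then $e=2$, and $Y\cap\{\lambda_n=0\}$ contains a rational normal curve $D$ of degree $n-2$ through $\epsilon_1,\dots,\epsilon_{n-1}$. At a general point of $D$, the surface $Y$ is smooth and transverse to $\lambda_n=0$.
\end{lemma}

\begin{proof}
Let $t=\lfloor(e+1)/3\rfloor$. By \eqref{sylv}, every point of $Y$ has $s\le t$ or $n-s\le t$. As $Y$ meets $\lambda_1=0$, we have $t\ge1$, and so $e\ge3t-1\ge t+1$. The set $Y\cap\{\lambda_1=\dots=\lambda_{t+1}=0\}$ has dimension at least $e-t-1\ge0$. Its points have $s\le t$, so its dimension is at most $t-1$. Hence $3t-1\le e\le2t$, which gives $t=1$ and $e=2$.

It follows that $Y\cap\{\lambda_i=\lambda_j=0\}$ consists of coordinate points, for all $i\ne j$. We claim that this intersection is reduced. A nonzero tangent vector at $\epsilon_h$ is represented by a vector $c$ with $c_h=c_i=c_j=0$, having $s$ nonzero coordinates, $1\le s\le n-3$. The map $\ker P_h\to\CC^{n+1}/\im A_h$ induced by $L(c)$ must vanish. But by Sylvester's inequality its rank is at least
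\[
\min\{3s,n-2\}+\min\{3s,2n-4\}-3s=\min\{3s,\,n-2,\,3(n-2-s)\}>0 .
\]
This proves the claim.

Let $D$ be a component of the curve $Y\cap\{\lambda_n=0\}$, and let $J=\{h:\epsilon_h\in D\}$. Cutting with $\lambda_j=0$ gives $\deg D=|J\setminus\{j\}|$ for every $j<n$. So $J=\{1,\dots,n-1\}$, and $D$ is a nondegenerate curve of degree $n-2$ in $\PP^{n-2}$. The last assertion holds at $\epsilon_1$ by the claim, hence at a general point of $D$.
\end{proof}

\begin{proposition}\label{rigid}
If $Y$ as in Lemma \ref{curve} exists, then $n=5$. Moreover, one can identify $\CC^9$ with the $3\times3$ matrices and $\CC^6$ with the $3\times2$ matrices so that $L(\lambda)x=x\,m(\lambda)$, where $m(\lambda)$ is a $3\times2$ matrix depending linearly on $\lambda$.
\end{proposition}

\begin{proof}
By \eqref{sylv}, $L$ has constant rank $3$ on $D\cong\PP^1$. Its image is a bundle $\mathcal E=\bigoplus_{i=1}^3\OO_{\PP^1}(a_i)$, and the image of $L^T$ is $\mathcal E'=\bigoplus\OO_{\PP^1}(b_i)$, where $a_i,b_i\ge0$ and $a_i+b_i=n-2$. The maps
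\[
\CC^{2n-1}\to H^0(\mathcal E),\qquad(\CC^{n+1})^*\to H^0(\mathcal E')
\]
are injective, as one sees by evaluating at $\epsilon_1,\dots,\epsilon_{n-1}$. The dimensions of the targets add up to $3n$, so both maps are bijective. By general position, the sections of $\mathcal E$ take arbitrary values at $\lfloor(2n-1)/3\rfloor$ of these points, and those of $\mathcal E'$ at $\lfloor(n+1)/3\rfloor$ of them. Therefore
\begin{equation}\label{balanced}
a_i\ge\Bigl\lfloor\frac{2n-1}3\Bigr\rfloor-1\ge2,\qquad b_i\ge\Bigl\lfloor\frac{n+1}3\Bigr\rfloor-1\ge1,\qquad\sum b_i=n-2 .
\end{equation}

Write $S^a$ for the binary forms of degree $a$. Each $L(\lambda)$ is now a linear functional on $\bigoplus_{i,j}S^{a_i}\otimes S^{b_j}$, and we speak of its $(i,j)$ blocks. Let
\[
\mu\colon\bigoplus_{i,j}S^{a_i-1}\otimes S^{b_j-1}\to S^{n-4}
\]
be multiplication on the summands with $i=j$, and zero on the others. Let $\mathcal W$ be the space of functionals vanishing on $(\ell\otimes\ell)\ker\mu$ for all $\ell\in S^1$. It is an $SL_2$-module.

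We claim that every $L(\lambda)$ lies in $\mathcal W$. If $\lambda_n=0$, then $L(\lambda)(u,w)$ is by construction a linear function of $\sum u_iw_i\in S^{n-2}$, so this is clear. At a general point $\ell=0$ of $D$, the surface $Y$ has a tangent vector $\nu$ with $\nu_n=1$. The kernels of $L$ and $L^T$ at this point consist of the sections divisible by $\ell$. So $L(\nu)$ vanishes on all multiples of $\ell\otimes\ell$. Hence $L(\epsilon_n)=L(\nu)-L(\nu-\epsilon_n)$ vanishes on $(\ell\otimes\ell)\ker\mu$, for general $\ell$ and so for all $\ell$. This proves the claim, and gives $\dim\mathcal W\ge n$.

View $S^a\otimes S^b$ as the polynomials in $\xi,\eta$ of bidegree at most $(a,b)$. We use the following fact.
\begin{itemize}
\item[$(*)$] For $a,b\ge1$, the spaces $(\ell\otimes\ell)(S^{a-1}\otimes S^{b-1})$ span $S^a\otimes S^b$, unless $a=b=1$. In that case they span the submodule $S^2$.
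\end{itemize}
Indeed, the tensors $\ell\otimes\ell$ span $\langle1,\xi+\eta,\xi\eta\rangle$. The multiples of $1$ and $\xi\eta$ give all monomials except $\xi^a$ and $\eta^b$. Unless $a=b=1$, these two are then obtained from $(\xi+\eta)\xi^{a-1}$ and $(\xi+\eta)\eta^{b-1}$.

By $(*)$ and \eqref{balanced}, the elements of $\mathcal W$ are block diagonal. Since $\mu$ is surjective on each diagonal summand, $(*)$ also shows that an element of $\mathcal W$ is determined by any one of its diagonal blocks. Finally, if $b_i\ge2$, the $i$-th diagonal block vanishes on
\begin{equation}\label{vanish}
(\xi-\eta)(\ell\otimes\ell)(S^{a_i-2}\otimes S^{b_i-2})\qquad\text{for all }\ell .
\end{equation}

Let $n\ge7$. By \eqref{balanced}, some $i$ has $a_i\ge3$ and $b_i\ge2$. By $(*)$, the spaces \eqref{vanish} span $(\xi-\eta)(S^{a_i-1}\otimes S^{b_i-1})$, which has codimension $n-1$. So $\dim\mathcal W\le n-1$, a contradiction.

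Let $n=6$. The pairs $(a_i,b_i)$ are $(2,2),(3,1),(3,1)$. In the first block the spaces \eqref{vanish} span a copy of $S^2$, so $\mathcal W$ embeds in $S^4\oplus S^0$. By the second block, it also embeds in $S^3\otimes S^1=S^4\oplus S^2$. So $\dim\mathcal W\le5$, again a contradiction.

Let $n=5$. All pairs $(a_i,b_i)$ equal $(2,1)$. The difference of two copies of one tensor, placed in two diagonal summands, lies in $\ker\mu$. By $(*)$, the three diagonal blocks of $L(\lambda)$ are therefore equal, which is the assertion.
\end{proof}

\begin{theorem}\label{critical}
Let $n\ge5$, and let $(P_i)$, $(Q_i)$ be inequivalent systems of $n$ cameras $\PP^{2n-2}\dashrightarrow\PP^2$, both in linear general position. Their critical locus $\XX$ contains a hypersurface if and only if one of the following holds.
\begin{itemize}
\item[i)] The systems agree on a hyperplane $H=V(\ell)$, that is, $\lambda_iP_i|_H=Q_ig$ for nonzero scalars $\lambda_i$ and a linear map $g$. Then the ideal of $\XX$ is $\ell\cdot I_Z$, where $Z$ is arithmetically Cohen--Macaulay of codimension $2$ and degree $\binom n2$, and is defined by the maximal minors of a linear $n\times(n-1)$ matrix.
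\item[ii)] $n=5$ and, in suitable coordinates, $P_ix=xa_i$ and $Q_iy=yb_i$. Here $x,y$ are $3\times3$ matrices, and $(a_i)$, $(b_i)$ are two quintuples of points of $\PP^2$, each with no three collinear. Then $\XX$ is supported on the cubic $\det x=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\XX$ contains a hypersurface. The incidence variety $\{L(\lambda)x=0\}\subset\PP^{2n-2}\times\PP^{n-1}$ then has a component of dimension at least $2n-3$. Let $Y$ be its image in $\PP^{n-1}$, and let $e=\dim Y$. The fibers over $Y$ have dimension at least $2n-3-e$, so $\rk L\le e+1$ on $Y$.

If $e=0$, then $L(\lambda)$ has rank one for some $\lambda$, and all $\lambda_i\ne0$ by \eqref{sylv}. For $x$ in its kernel $H$, the vector $(\lambda_iP_ix)$ lies in $\ker A$. This is the condition in i).

If $e\ge1$, Proposition \ref{rigid} applies. As $\rk L(\epsilon_i)=3$, we have $m(\epsilon_i)=a_it_i^T$ with $a_i\in\CC^3$ and $t_i\in\CC^2$. Choose coordinates in the $i$-th view such that $P_ix=xa_i$. Then $A_iw=wt_i^T$, so $\ker A=\{(yb_i)\}$, where the rows of $(b_1|\cdots|b_5)$ are a basis of the relations among the $t_i$. This is the condition in ii); general position says that no three $a_i$, and no three $b_i$, are collinear.

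Conversely, assume the condition in i). Then $L(\lambda)x=\ell(x)w$ for some $w\ne0$, so $N_\XX$ is equivalent to $\left(\begin{smallmatrix}\ell&*\\0&N'\end{smallmatrix}\right)$, with $N'$ of size $n\times(n-1)$. Suppose that $N'$ drops rank on a hypersurface. The count above gives a variety $Y'\subset\PP(\CC^n/\lambda)$ of dimension $e'\ge0$ on which $L$ has rank at most $e'+1$ modulo $w$. On the cone over $Y'$ with vertex $\lambda$ we have $\rk L\le e'+2$, so Proposition \ref{rigid} applies. Then all ranks of $L$ are multiples of $3$, although $\rk L(\lambda)=1$. So the minors of $N'$ are coprime, and the Hilbert--Burch Theorem gives the description of $Z$.

Assume the condition in ii). Then $L(\lambda)x=x\,m(\lambda)$ as above, and $m$ is injective. Its image is thus a hyperplane in the space of $3\times2$ matrices. If $x$ is invertible, it kills no nonzero $m(\lambda)$. If $x$ is singular, it kills a space of $3\times2$ matrices of dimension at least $2$, which meets the hyperplane nontrivially. So $\XX$ is supported on $\det x=0$.
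\end{proof}

\begin{remark}\label{needed}
Without a hypothesis on the centers, all the loci of Section \ref{sec:geom} with $k\ge1$ reappear. Let $N=\sum_{j=0}^rx_jN_j$ be of size $(m+1)\times m$ and generic rank $m$, with $r\ge2$ and $k\ge1$. In general coordinates, the images of any two $N_j$ span $\CC^{m+1}$. Put $n=m(r+1)$, let $y$ be a new variable, and define an $(n+1)\times n$ matrix $N'$ on $\PP^{2n-2}$ by
\[
N'(\lambda^0,\dots,\lambda^r)=\Bigl(\sum x_jN_j\lambda^j,\ y(\lambda^1-\lambda^0),\dots,\ y(\lambda^r-\lambda^0)\Bigr),\qquad\lambda^j\in\CC^m .
\]
Its $i$-th column has the form $x_j\alpha_i+y\beta_i$. This equals $A_iP_ix$, where $A_i=(\alpha_i|\beta_i|0)$ and $P_i$ is a camera whose first two coordinates are $x_j,y$. The matrix $A$ keeps rank $n+1$ when any one $A_i$ is deleted, so its kernel defines cameras $Q_i$ of rank $3$. The critical locus is the union of the hyperplane $y=0$ and the cone over the degeneration locus of $N$.
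\end{remark}

\end{document}
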